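# Closed-form running of Wilson coefficients in SMEFT and WET at any logarithmic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the renormalization group equations for dimension-six Wilson coefficients above and below the electroweak scale in terms of one matrix hypergeometric function of two constant matrices. In the weak effective theory (WET), the solution is exact in $\alpha_e/\alpha_s$ at every logarithmic order, whereas existing analytic evolution matrices stop at second order in this ratio. In the Standard Model effective field theory (SMEFT), it is exact in the strong and top Yukawa couplings and includes all other couplings, with full flavour structure, through a series. We prove that this series converges geometrically for new physics scales up to 100 TeV and, after an explicit reweighting, converges up to the Planck scale. The matrix function can be evaluated without diagonalization and with an explicit error bound. We also prove that no finite combination of elementary functions and integrals can replace it.

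## 1 Introduction

New physics at a high scale $\Lambda$ reaches low-energy experiments through the Wilson coefficients of two effective theories, SMEFT above the electroweak scale and WET below it. A prediction requires three operations:

1. renormalization group (RG) evolution in SMEFT from $\Lambda$ to the electroweak scale;
2. matching onto WET;
3. QCD and QED evolution in WET, across the fermion thresholds.

The package *wilson* of Aebischer, Kumar and Straub [1] automates this chain with one-loop running and tree-level matching [2–4]. It performs step 1 numerically, after finding the Standard Model (SM) parameters at $\Lambda$ by iteration. For step 3 it uses an evolution matrix $U_s+\Delta U_e$ that is of first order in QED and treats fermion mass ratios as constant.

One-loop matching [5] and two-loop RG equations (RGEs) in SMEFT [6] and WET [7] have since become available. More recent codes integrate the RGEs numerically or use precomputed evolution matrices [8–10]. The obstacle to an analytic solution is that the matrices multiplying different running couplings do not commute [9]. The strongest analytic results known to us are the following.

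- In WET, Huber, Lunghi, Misiak and Wyler [11] expand through second order in $\alpha_s$ and in $\alpha_e/\alpha_s$. The singularity-free solutions of [12] also stop at $\alpha_e^2/\alpha_s^2$. Higher orders are available for a single coupling [13].
- In SMEFT, Buras and Jung [14] solve the one-loop equations with frozen electroweak couplings, a power-law approximation to the running top Yukawa coupling, and a stepwise treatment of weak mixing.
- For parton distributions, QCD$\otimes$QED mixing has been treated with iterative and Magnus expansions [15]. Analytic solutions without operator mixing exist for Sudakov factors [16] and for the SM couplings themselves, where Gauss functions appear in the Higgs quartic [17].

Here we give one formula for the complete dimension-six bases of both theories, valid at every logarithmic order (Theorem 1). In WET it involves no further approximation. In SMEFT it gives a sequence of closed expressions that provably converges to the exact result at that order (Theorem 2).

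The derivation uses these known tools:

- the counting of loops by powers of couplings [18];
- Carleman's linearization of polynomial differential equations [19];
- the Knizhnik–Zamolodchikov equation with three singular points [20];
- block-triangular matrix exponentials [21] and summation of series by conformal mapping;
- Kimura's classification of hypergeometric equations solvable by quadratures [22].

Section 2 derives the solution, and section 3 shows how to evaluate it. Section 4 assembles the chain from $\Lambda$ to the low scale. Section 5 works out two examples, which also show that a non-elementary function is unavoidable.

## 2 Description

Let $t=\ln(\mu/\mu_0)/16\pi^2$ and let a dot denote $d/dt$. The vector $x$ contains the dimensionless SM couplings and $C$ the Wilson coefficients, with complex quantities split into real and imaginary parts. We work to linear order in $C$. In WET, dimension-six operators mix into dipoles with one power of a fermion mass, so we include the products of masses and dimension-six coefficients as further components of $C$. The running of the masses is then treated exactly.

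The RGEs are

$$
\dot x=\sum_{L\ge1}h^{L-1}\beta^{(L)}(x),\qquad \dot C=\sum_{L\ge1}h^{L-1}\Gamma^{(L)}(x)\,C , \tag{1}
$$

with polynomial $L$-loop terms $\beta^{(L)}$ and $\Gamma^{(L)}$. The physical value of $h$ is 1. We write $C(t)=U(t)C(0)$. The terms of $U$ through order $h^k$ form the N$^k$LL evolution matrix $U^{[k]}$, for which the sums in (1) can be cut at $L=k+1$.

We assign a *weight* to each quantity:

| quantity | gauge or Yukawa coupling | quartic $\lambda$ | mass | $h$ | coefficient $C_l$ of an operator with $n_l$ fields |
|---|---|---|---|---|---|
| weight | 1 | 2 | 0 | $-2$ | $w_l=n_l-2$ |

A connected $L$-loop graph with $n_{\rm ext}$ legs obeys $\sum_V(n_V-2)=n_{\rm ext}-2+2L$, where $n_V$ counts the fields at vertex $V$. The equations of motion respect this counting [18]. Hence **taking $d/dt$ with (1) raises the weight by exactly 2**.

### 2.1 Standard Model parameters

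We single out $g_s$ and a second coupling $y$. In WET, $y=e$. In SMEFT, $\mu_0=M_Z$ and $y=\mathrm{Re}(Y_u)_{33}$, in a flavour basis where $Y_u(M_Z)$ is diagonal and non-negative.

Let $\bar g,\bar y$ start from the values of $g_s,y$ at $\mu_0$ and run at one loop with all other couplings omitted. Then $u=b_s\bar g^2$ and $v=b_y\bar y^2$ satisfy

$$
\dot u=-u^2,\qquad \dot v=v(v-\nu u), \tag{2}
$$

with these constants:

| | $b_s$ | $b_y$ | $\nu$ |
|---|---|---|---|
| WET | $22-\frac43n_f$ | $\frac83\sum_fN_c^fQ_f^2$ | $0$ |
| SMEFT | $14$ | $9$ | $8/7$ |

The variable $z=v/[v+(1-\nu)u]$ obeys $\dot z=(1-\nu)uz=v(1-z)$. Therefore

$$
u=u_0/\eta,\qquad z=z_0\,\eta^{1-\nu},\qquad \eta=1+u_0t . \tag{3}
$$

For constant matrices $A,B$, the equation $\dot X=[(1-\nu)uA+vB]X$ is thus solved by the matrix hypergeometric function $F(A,B;z,z_0)$, defined by

$$
\frac{dF}{dz}=\Big(\frac Az+\frac B{1-z}\Big)F,\qquad F|_{z=z_0}=1 . \tag{4}
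$$

In SMEFT we track the remaining couplings with a parameter $\kappa$ of weight 0 and physical value 1. It multiplies the initial values of all couplings except $g_s$ and $y$. It also multiplies the term quartic in the Yukawa couplings in $\beta_\lambda^{(1)}$, as shown in (10). In WET nothing depends on $\kappa$.

In both theories, the solution at $h=\kappa=0$ is $\bar x=(\bar g,\bar y,0,\dots,0)$. The difference $\delta=x-\bar x$ is therefore a power series in $h,\kappa$ with no constant term. We expand

$$
U=\sum_{i,j\ge0}h^i\kappa^j\,U_{ij}. \tag{5}
$$

### 2.2 Reduction to two constant matrices

Fix orders $k$ and $m$, and set $n=k+m$ and $W=2n+1+\max_lw_l$. Let $X$ be the vector of all monomials

$$
\bar g^{\,a}\,\bar y^{\,b}\,\delta^\alpha\,h^i\kappa^j\,C_l\quad\text{of weight }W,\qquad i\le k,\quad j\le m,\quad |\alpha|+i+j\le n, \tag{6}
$$

where $\alpha$ is a multi-index and all exponents are non-negative. The vector is finite, because the weight fixes $a+b$ once the other labels are chosen.

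Define matrices $E_{ij}$ by $X(0)=\sum h^i\kappa^jE_{ij}\,C(0)$. Their non-zero entries are monomials in the couplings at $\mu_0$. Let $\Pi(t)$ be the matrix that recovers $C$ from $X$: it selects the component $\bar g^{\,W-w_l}C_l$ and divides it by $\bar g^{\,W-w_l}$.

**Theorem 1.** *There are constant matrices $\mathbb A,\mathbb B$, depending only on $k$, $m$ and the numerical coefficients of the RGEs through $k+1$ loops, such that*

$$
U_{ij}(t)=\Pi(t)\,F(\mathbb A,\mathbb B;z,z_0)\,E_{ij}\qquad(i\le k,\ j\le m) \tag{7}
$$

*throughout the interval on which the solution of (2) exists.*

*Proof.* We construct the matrices in three steps.

1. Differentiate each monomial (6), using (1), (2) and $x=\bar x+\delta$. The result is a linear combination, with constant coefficients, of monomials of the same form and of weight $W+2$.

2. Discard the monomials with $i>k$, $j>m$ or $|\alpha|+i+j>n$. Since $\delta$ has no constant term, the expansion of each discarded monomial contains only terms divisible by $h^{k+1}$ or by $\kappa^{m+1}$.

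3. Every component of $\delta$ has weight at most 2, so a surviving monomial has
$$a+b\ \ge\ W+2-2|\alpha|-w_l\ \ge\ 3 .$$
If $a\ge2$, write it as $\bar g^2=u/b_s$ times a component of $X$. Otherwise $b\ge2$, and we write it as $\bar y^2=v/b_y$ times a component of $X$.

Collecting coefficients defines $\mathbb A$ and $\mathbb B$ through

$$
\dot X=\big[(1-\nu)u\,\mathbb A+v\,\mathbb B\big]X\quad\bmod (h^{k+1},\kappa^{m+1}). \tag{8}
$$

The bracket is independent of $h$ and $\kappa$. For $i\le k$ and $j\le m$, the coefficient of $h^i\kappa^j$ in $X$ therefore solves (8) exactly, with initial value $E_{ij}C(0)$. Applying $\Pi$ gives (7). ∎

The construction uses no eigenvalues, so degenerate, resonant and non-diagonalizable anomalous dimensions need no special treatment. At $k=m=0$, the vector $X$ has at most five components per SMEFT coefficient.

The matrix $(U^{-1})^T$ solves (1) with $\Gamma\to-\Gamma^T$, and the weight rule then holds with $w_l\to-w_l$. Theorem 1 and Theorem 2 below therefore apply equally to $U^{-1}$.

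### 2.3 RG evolution in SMEFT

We now show that the expansion in $\kappa$ can be summed at $\kappa=1$. Let $H_f=Y_fY_f^\dagger$ and $T=\mathrm{tr}(3H_u+3H_d+H_e)$, and take the quartic potential to be $\lambda(\varphi^\dagger\varphi)^2$. At $h=0$ the SM equations are $\dot g_1=\frac{41}6g_1^3$, $\dot g_2=-\frac{19}6g_2^3$, $\dot g_s=-7g_s^3$ and $\dot Y_f=K_fY_f$, where

$$
\begin{aligned}
K_u&=\tfrac32(H_u-H_d)+T-\tfrac{17}{12}g_1^2-\tfrac94g_2^2-8g_s^2,\\
K_d&=\tfrac32(H_d-H_u)+T-\tfrac{5}{12}g_1^2-\tfrac94g_2^2-8g_s^2,\\
K_e&=\tfrac32H_e+T-\tfrac{15}{4}g_1^2-\tfrac94g_2^2,
\end{aligned}\tag{9}
$$

together with

$$
\dot\lambda=24\lambda^2+\lambda(4T-9g_2^2-3g_1^2)+\tfrac38(3g_2^4+2g_1^2g_2^2+g_1^4)-2\kappa\,\mathrm{tr}(3H_u^2+3H_d^2+H_e^2). \tag{10}
$$

We assume that the physical couplings at $M_Z$ lie in the following ranges. The last row follows from table 1 of [1] by the tree-level relations.

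| | $g_s^2$ | $g_2^2$ | $g_1^2$ | $y^2$ | $\lambda$ | $T-3y^2$ |
|---|---|---|---|---|---|---|
| assumed | $[1.45,1.52]$ | $\le0.43$ | $\le0.13$ | $[0.85,0.95]$ | $[0,0.142]$ | $\le0.002$ |
| from [1] | 1.489 | 0.425 | 0.128 | 0.944 | 0.141 | 0.001 |

For $0<\Delta<1$, let $\phi(\zeta)=\ln[1-(1-\Delta)\zeta]/\ln\Delta$. Let $c_{mj}$ be the sum of the Taylor coefficients of $\phi^j$ through order $\zeta^m$.

**Theorem 2.** *For every $k$ there are constants $N_k$, $N_k'$ and $\Delta_0>0$ such that the following bounds hold for all $m$.*

*(a) For $0\le t\le0.0444$, which includes $\mu=100$ TeV,*

$$
\Big\|U^{[k]}-\sum_{i\le k,\,j\le m}U_{ij}\Big\|\le2N_k\,(2/3)^m . \tag{11}
$$

*(b) For $0\le t\le1/4$, which includes $\mu=1.22\times10^{19}$ GeV, and for every $\Delta\le\Delta_0$,*

$$
\Big\|U^{[k]}-\sum_{i\le k,\,j\le m}c_{mj}U_{ij}\Big\|\le\frac{2N_k'}{\Delta}\,(1+\Delta/2)^{-m}. \tag{12}
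$$

In (b), the choice $\Delta=m^{-1/2}$ gives a convergent sequence without any knowledge of $\Delta_0$.

*Proof.* The set of complex $(h,\kappa)$ for which the polynomial system (1) has a solution on a given compact $t$-interval is open, and the solution is holomorphic on that set. The equation for $C$ is linear. Hence

$$U^{[k]}(\kappa)=\sum_{i\le k}\frac1{i!}\,\partial_h^iU\big|_{h=0}$$

is holomorphic near every $\kappa$ for which the *one-loop SM couplings* stay bounded. This holds whatever the higher-loop coefficients are. It remains to bound the solutions of (9) and (10).

**(a)** Let $\kappa$ be complex with $|\kappa|\le3/2$. The coupling $g_s$ remains real. The explicit solutions for the other gauge couplings give $|g_2^2|\le1.33$ and $|g_1^2|\le0.36$.

For complex $\kappa$, the matrix $Y_f^\dagger$ continues to an independent matrix $\tilde Y_f$ with $\dot{\tilde Y}_f=\tilde Y_fK_f$. Using Frobenius norms, set

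$$Q_f=\tfrac12\big(\|Y_f\|^2+\|\tilde Y_f\|^2\big),\qquad Q=Q_u+Q_d .$$

Then $\|H_f\|\le Q_f$, $|\mathrm{tr}H_f|\le Q_f$ and $|\mathrm{tr}H_f^2|\le Q_f^2$. Initially $Q\le0.952$ and $Q_e\le0.0045$. As long as $Q\le0.96$ and $Q_e\le0.01$, eq. (9) implies

$$
\begin{aligned}
\dot Q&\le\big(9Q+2Q_e+\tfrac92|g_2^2|+\tfrac{17}6|g_1^2|-16g_s^2\big)Q\le(15.7-16g_s^2)\,Q,\\
\dot Q_e&\le\big(6Q+5Q_e+\tfrac92|g_2^2|+\tfrac{15}2|g_1^2|\big)Q_e\le14.5\,Q_e .
\end{aligned}
$$

Since $g_s^2\ge1.45/(1+20.3\,t)$, the mean of $g_s^2$ over $[0,t]$ exceeds $1.03$. Thus $Q\le0.952$ and $Q_e<0.009$. By continuity these bounds hold on the whole interval.

Equation (10) now gives

$$
\frac{d|\lambda|}{dt}\le24|\lambda|^2+24.7|\lambda|+10.7\le24\big[(|\lambda|+0.52)^2+0.42^2\big].
$$

We have $|\lambda(0)|\le0.213$ and $\arctan(0.42/0.733)>0.52$. Comparison with the corresponding Riccati equation yields

$$|\lambda|+0.52\le0.42\cot(0.52-10.08\,t)<6 .$$

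All couplings are therefore bounded. Let $N_k$ be the maximum of $\|U^{[k]}(\kappa)\|$ over $|\kappa|=3/2$ and the $t$-interval. Cauchy's estimate bounds the tail by $N_k\sum_{j>m}(2/3)^j$, which is (11). For $k=0$ one may take $N_0=\exp(0.0444\,\sup\|\Gamma^{(1)}\|)$, with the supremum over the coupling bounds just derived.

**(b)** Let $\kappa\in[0,1]$ be real. Then $g_2^2\le0.43\kappa^2$, $g_1^2\le0.24\kappa^2$ and $g_s^2\ge0.23$.

Let $\sigma$ be the largest eigenvalue of $H_u$. The quantity $r=T-3\sigma$ is a positive combination of the other eight eigenvalues of the $H_f$. Each $K_f$ is Hermitian, so the logarithmic growth rate of each non-zero ordered eigenvalue of $H_f$ lies between the extreme eigenvalues of $2K_f$. Zero eigenvalues stay zero.

As long as $\sigma\le1$ and $r\le0.01$, we have $2K_f\le6.05$ for all $f$. Hence $r\le0.002\,e^{6.05/4}<0.01$. Moreover,

$$\dot\sigma\le\sigma\,(9\sigma+0.02-16g_s^2).$$

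Set $\xi=(1+20.3\,t)^{-1/7}\in[0.77,1]$ and $I=e^{0.02t}\xi^8$. The Bernoulli comparison solution gives

$$
\sigma\le\frac{I}{1/0.95-9\int_0^tI\,dt'},\qquad I+9\int_0^tI\,dt'\le1.006\,\big[\xi^8+3.11(1-\xi)\big]\le1.006 .
$$

The last step uses that the bracket is convex and at most 1 at both ends of $[0.77,1]$. Since $1.006<1/0.95$, we get $\sigma<1$. The bounds on $\sigma$ and $r$ thus hold on the whole interval. We also have $2K_u\ge-27$, so $\sigma\ge0.85\,e^{-27t}\ge0.49$ for $t\le0.02$.

For $\kappa=0$, $\lambda$ vanishes identically. Otherwise write $\lambda=\kappa\ell$, with $\ell(0)\le0.142$. The pure gauge term contributes at most $0.67g_2^2+0.09g_1^2$ to $\dot\ell$. For $\ell\ge0.142$ this is outweighed by $-\ell(9g_2^2+3g_1^2)$, so in that region

$$
\dot\ell\le24\ell^2+(12\sigma+0.04)\ell-6\sigma^2\le30.3\,\ell^2-6(\sigma-\ell)^2 .
$$

The right-hand side is negative at $\ell=0.142$ when $\sigma\ge0.49$. Hence $\ell\le0.142$ up to $t=0.02$, and afterwards

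$$\ell\le(1/0.142-30.3\times0.23)^{-1}<14 .$$

The right-hand side of (10) is a quadratic in $\lambda$ with bounded coefficients and a positive leading term. It is bounded below, and hence so is $\lambda$.

It follows that $U^{[k]}(\kappa)$ is holomorphic and bounded by some $N_k'$ in a complex neighbourhood of $[0,1]$. For $|\zeta|\le1+\Delta/2$, the logarithm $\ln[1-(1-\Delta)\zeta]$ has real part in $[\ln(\Delta/2),\ln2]$ and imaginary part in $(-\pi/2,\pi/2)$. Thus $\phi(\zeta)$ lies within $2/|\ln\Delta|$ of $[0,1]$, and so inside that neighbourhood for small $\Delta$.

Finally, $\phi(0)=0$ and $\phi(1)=1$. The sum in (12) is therefore the degree-$m$ Taylor polynomial of $U^{[k]}(\phi(\zeta))$, evaluated at $\zeta=1$. Cauchy's estimate on $|\zeta|=1+\Delta/2$ gives (12). ∎

### 2.4 RG evolution in WET

In WET we take $m=0$, and Theorem 1 gives the N$^k$LL evolution exactly:

$$
U^{[k]}=\Pi\;F(\mathbb A,\mathbb B;z_0\eta,z_0)\sum_{i\le k}E_{i0}. \tag{13}
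$$

At one loop, expanding in $z_0=O(\alpha_e/\alpha_s)$ gives

$$F=\eta^{\mathbb A}+z_0\int_1^\eta d\eta'\,(\eta/\eta')^{\mathbb A}\,\mathbb B\,\eta'^{\,\mathbb A}+O(z_0^2).$$

These two terms correspond to $U_s+\Delta U_e$ in [1].

At two loops, the highest order known for the complete basis, the result can be written more compactly. In this subsection, $u=b_sg_s^2$ and $v=b_ye^2$ denote the *two-loop* running couplings, with $z=v/(u+v)$ and $\varepsilon=uv/(u+v)$. We write

$$
\begin{gathered}
\dot u=-u^2(1+p_1u+p_2v),\qquad \dot v=v^2(1+q_1u+q_2v),\\
\dot C=\big(uA+vB+u^2G_{20}+uv\,G_{11}+v^2G_{02}\big)C,
\end{gathered}\tag{14}
$$

where $p_i$, $q_i$ and $G_{ij}$ are constants of order $h$. Mixing among four-fermion operators has this form directly. In other sectors one replaces $C$ by the vector of monomials $g_s^ae^bC_l$ of weight $1+\max_lw_l$. Step 3 of the proof of Theorem 1, applied twice to the two-loop terms, then gives (14).

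Define

$$
\begin{gathered}
\chi=p_2+q_1-p_1-q_2,\qquad R_s=G_{20}-p_1A,\qquad R_e=G_{02}-q_2B,\\
S=G_{11}-G_{20}-G_{02}+(q_2-p_1)(B-A).
\end{gathered}
$$

**Theorem 3.** *Up to $O(h^2)$, and to all orders in $\alpha_e/\alpha_s$, the following formulae hold.*

*(a) $U=F_{11}+u_0F_{12}+v_0F_{13}+\varepsilon_0F_{14}$, where the $F_{1j}$ are the blocks in the first row of $F(\mathsf A,\mathsf B;z,z_0)$ and*

$$
\mathsf A=\begin{pmatrix}A&R_s&R_e&S-\chi A\\0&A-1&0&0\\0&0&A&0\\0&0&0&A\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}B&R_s&R_e&S-\chi B\\0&B&0&0\\0&0&B+1&0\\0&0&0&B\end{pmatrix}.
$$

*(b) If the equations $J_s+[A,J_s]=-R_s$ and $J_e-[B,J_e]=R_e$ have solutions, then*

$$
U=(1+uJ_s+vJ_e)\;F(\hat A,\hat B;z,z_0)\;(1-u_0J_s-v_0J_e), \tag{15}
$$

*where*

$$
\begin{gathered}
\hat A=A+\varepsilon_0(D-\chi A),\qquad \hat B=B+\varepsilon_0(D-\chi B),\\
D=G_{11}-p_1B-q_2A+[B,J_s]+[A,J_e].
\end{gathered}
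$$

*Proof.* We use $\tau=\ln(v/u)-\ln(v_0/u_0)$ as the independent variable. It satisfies $dz/d\tau=z(1-z)$ and

$$\dot\tau=(u+v)(1+p_1u+q_2v+\chi\varepsilon).$$

With $M=(1-z)A+zB$, we have the identities

$$
\frac{u^2}{u+v}=u-\varepsilon,\quad \frac{v^2}{u+v}=v-\varepsilon,\quad uM=uA+\varepsilon(B-A),\quad vM=vB-\varepsilon(B-A).
$$

They turn (14) into

$$
\frac{dC}{d\tau}=\big[M+uR_s+vR_e+\varepsilon(S-\chi M)\big]C+O(h^2). \tag{16}
$$

The products $uC$, $vC$ and $\varepsilon C$ enter (16) with coefficients of order $h$, so they are needed only at $h=0$. There $\varepsilon$ is constant, and the three products evolve with $M-(1-z)$, $M+z$ and $M$, respectively. The vector $(C,uC,vC,\varepsilon C)$ thus evolves with $(1-z)\mathsf A+z\mathsf B$, which proves (a).

For (b), substitute $C=(1+uJ_s+vJ_e)\hat C$. The bracket in (16) becomes

$$
M+u\big(R_s+J_s+[A,J_s]\big)+v\big(R_e-J_e+[B,J_e]\big)+\varepsilon\big(S-J_s+J_e+[B-A,J_s-J_e]-\chi M\big).
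$$

The equations for $J_s$ and $J_e$ remove the terms in $u$ and $v$ and reduce the last term to $\varepsilon(D-\chi M)$. Replacing $\varepsilon$ by $\varepsilon_0$ costs $O(h^2)$ and leaves $(1-z)\hat A+z\hat B$. ∎

Equation (15) extends the familiar QCD formula $(1+uJ)U_0(1-u_0J)$ to two couplings. The conventional QED ansatz needs a mixed matrix $J_{se}$, whose defining equation is singular for every number of flavours [12]. No such matrix occurs here, because the mixed terms shift $A$ and $B$ instead. When $J_s$ or $J_e$ fails to exist, as happens to $J_s$ for three flavours, part (a) still applies.

## 3 Evaluation

Let $z$ and $z_0$ both lie in $(0,1)$ or both in $(1,\infty)$. In any operator norm, define

$$
\tau=\ln\frac{z(1-z_0)}{z_0(1-z)},\qquad \varrho=|z_0(e^\tau-1)|=\Big|\frac{z-z_0}{1-z}\Big|,\qquad \omega=\max(1,\|B-A\|).
$$

Let $\mathsf T_n$ be the block-bidiagonal matrix with diagonal blocks $A+j$ for $j=0,\dots,n$ and superdiagonal blocks $B-A-j$ for $j=0,\dots,n-1$.

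**Theorem 4.** *If $\varrho<1$, then*

$$
\Big\|F-\sum_{j=0}^nz_0^j\,\big[e^{\tau\mathsf T_n}\big]_{0j}\Big\|\le e^{|\tau|\|A\|}\,\frac{(\omega)_{n+1}}{(n+1)!}\,\frac{\varrho^{\,n+1}}{(1-\varrho)^\omega}, \tag{17}
$$

*where $(\omega)_j$ is the rising factorial.*

*Proof.* Along the evolution, $z(\tau')=z_0e^{\tau'}/[1+z_0(e^{\tau'}-1)]$ for $\tau'$ between 0 and $\tau$. At fixed $\tau$, the function $F$ is therefore holomorphic in $z_0$ for $\varrho<1$. The matrices $Z_j=z^jF$ obey

$$dZ_j/d\tau=(A+j)Z_j+(B-A-j)Z_{j+1},\qquad Z_j(0)=z_0^j .$$

Since $Z_{n+1}=O(z_0^{n+1})$, the sum in (17) is the Taylor polynomial of $F$ in $z_0$.

Iterating the triangular system expresses each coefficient as an integral over the simplex $s_i\ge0$, $\sum_{i=0}^js_i=1$:

$$
[e^{\tau\mathsf T_n}]_{0j}=\tau^j\!\int\! d^js\;e^{\tau s_0A}(B-A)\,e^{\tau s_1(A+1)}\cdots(B-A-j+1)\,e^{\tau s_j(A+j)} .
$$

The Hermite–Genocchi formula for divided differences gives $\tau^j\int d^js\,e^{\tau\sum_i is_i}=(e^\tau-1)^j/j!$. The $j$th term of the series thus has norm at most $e^{|\tau|\|A\|}(\omega)_j\varrho^j/j!$. For $\omega\ge1$,

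$$\frac{(\omega)_{n+1+i}}{(n+1+i)!}\le\frac{(\omega)_{n+1}}{(n+1)!}\,\frac{(\omega)_i}{i!},$$

and summing the binomial series over $i$ proves (17). ∎

The condition $\varrho<1$ always holds for downward running, since then $0<z<z_0<1$ in WET and $z>z_0>1$ in SMEFT. Upward running reduces to this case through the identity

$$F(A,B;z,z_0)=F(-A^T,-B^T;z_0,z)^T, \tag{18}$$

which follows by transposing the equation for $F^{-1}$.

With the inputs of [1], WET has $z(M_Z)=0.071$, so $\varrho<0.072$. SMEFT has $z(M_Z)=1.54$, which gives $\varrho<0.26$ for $\Lambda=100$ TeV and $\varrho<0.66$ at the Planck scale.

## 4 Usage

### 4.1 Initialization

For each theory and each pair $(k,m)$, the matrices $\mathbb A,\mathbb B$ are generated once by the three steps of section 2.2. The measured parameters enter only through $z$, $z_0$, $\Pi$ and $E_{ij}$, so varying them requires no new matrices.

As in the evolution-matrix approach of [8], the SM couplings are needed only at $M_Z$. Their dimension-six shifts affect the running of the SMEFT coefficients at order $\Lambda^{-4}$. No iteration between $M_Z$ and $\Lambda$ is required at order $\Lambda^{-2}$.

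### 4.2 Matching and running

We take the matching conditions from the literature [3,5]. With $C_{\rm SM}$ the SM contribution to the WET coefficients and $\mathcal M$ the matching matrices,

$$
C(\mu_{\rm low})=U_{n_f=3}\,\mathcal M_c\,U_{n_f=4}\,\mathcal M_b\,U_{n_f=5}\,\big[C_{\rm SM}+\mathcal M_{\rm EW}\,U_{\rm SMEFT}^{-1}\,C(\Lambda)\big].
$$

Every evolution factor has the form $\Pi FE$ or is the transpose of such a matrix. The sums in (11) and (12) act only on $E$. The orders in $h$ are available separately, so the product can be truncated consistently with the matching.

## 5 Examples

Both examples reduce to Gauss's equation,

$$
z(1-z)f''+\big[c-(a_++a_-+1)z\big]f'-a_+a_-f=0 . \tag{19}
$$

**Top dipole and Higgs–gluon operators.** At $h=\kappa=0$ and $C_G=0$, the SMEFT coefficients $C_{HG}$ and $C_{tG}=\mathrm{Re}\,C_{uG}^{33}$ form a closed system [2]:

$$
\dot C_{HG}=(6y^2-14g_s^2)C_{HG}-4g_sy\,C_{tG},\qquad
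\dot C_{tG}=\big(\tfrac{15}2y^2-\tfrac{17}3g_s^2\big)C_{tG}-4g_sy\,C_{HG}.
$$

The vector $\big(C_{HG}/g_s^2,\ C_{tG}/(g_sy)\big)$ obeys (4) with

$$
A=\begin{pmatrix}0&0\\2&-14/3\end{pmatrix},\qquad B=\begin{pmatrix}2/3&-4/9\\0&1/3\end{pmatrix}.
$$

Its general solution, with mixing in both directions resummed, is

$$
C_{HG}=g_s^2\,(z-1)^{-2/3}f,\qquad C_{tG}=\tfrac94\,g_sy\,(z-1)^{1/3}f',
$$

where $f$ solves (19) with

$$
a_\pm=\frac{13\pm\sqrt{201}}6,\qquad c=\frac{14}3 . \tag{20}
$$

**Scalar and tensor operators in $\mu\to e$ conversion.** The WET coefficients $C_S$ of $(\bar eP_L\mu)(\bar dP_Ld)$ and $C_T$ of $(\bar e\sigma_{\alpha\beta}P_L\mu)(\bar d\sigma^{\alpha\beta}P_Ld)$ satisfy, at one loop [23],

$$
\dot C_S=-\big(8g_s^2+\tfrac{20}3e^2\big)C_S-32e^2C_T,\qquad
\dot C_T=-\tfrac23e^2C_S+\big(\tfrac83g_s^2+\tfrac{20}9e^2\big)C_T .
$$

For five quarks and three charged leptons, $b_s=46/3$ and $b_y=160/9$, so

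$$
A=\begin{pmatrix}-12/23&0\\0&4/23\end{pmatrix},\qquad B=\begin{pmatrix}-3/8&-9/5\\-3/80&1/8\end{pmatrix}.
$$

Eliminating $C_T$ gives $C_S=z^{-12/23}(1-z)^{1/8+\sqrt{13}/10}f$, where $f$ solves (19) with

$$
a_\pm=\frac{\sqrt{13}}{10}-\frac8{23}\pm\frac{3\sqrt{453}}{230},\qquad c=-\frac{16}{23}. \tag{21}
$$

For running from $M_Z$ to 4.2 GeV, we have $|\tau|<0.63$ and $\varrho<0.033$. In the row-sum norm $\omega<2$, and the bound (17) is below $1.5\,(n+2)\,(0.033)^{n+1}$. Taking $n=5$ guarantees a truncation error below $2\times10^{-8}$.

These examples also settle whether a simpler exact solution exists. A function is called *Liouvillian* if it is built from rational functions by finitely many algebraic operations, exponentiations and integrations. This class contains arbitrary powers, polylogarithms and incomplete gamma functions. It also contains every finite-order Dyson or Magnus approximation to the two systems above.

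**Theorem 5.** *In these two systems, no non-zero solution $C_{HG}$ or $C_S$ is a Liouvillian function of $\ln\mu$.*

*Proof.* By (3), $z$ and $\ln\mu$ are algebraic functions of each other. The prefactors of $f$ are Liouvillian. It therefore suffices to consider $f(z)$. If (19) has one non-zero Liouvillian solution, reduction of order shows that all its solutions are Liouvillian.

Let $(\theta_1,\theta_2,\theta_3)=(1-c,\ c-a_+-a_-,\ a_+-a_-)$. By Kimura's theorem [22], solvability in Liouvillian functions requires at least one of the following:

- one of the numbers $\pm\theta_1\pm\theta_2\pm\theta_3$ is an odd integer;
- two of the $\theta_i$ lie in $\frac12+\mathbb Z$;
- all three $\theta_i$ are rational.

For (20) and (21), the triples are

$$
\Big(-\frac{11}3,\ \frac13,\ \frac{\sqrt{201}}3\Big),\qquad \Big(\frac{39}{23},\ -\frac{\sqrt{13}}5,\ \frac{3\sqrt{453}}{115}\Big).
$$

No entry is a half-integer, and each triple contains an irrational entry. All the signed sums are irrational, because $\sqrt{201}$ is irrational and $1,\sqrt{13},\sqrt{453}$ are linearly independent over $\mathbb Q$. None of the conditions holds. ∎

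## 6 Summary

Both running steps automated by *wilson* can be expressed through the single function (4), at any logarithmic order and for the complete dimension-six bases. In WET this removes the expansion in $\alpha_e/\alpha_s$ used in [1,4,11,12], with an explicit two-loop form in Theorem 3. In SMEFT it replaces the approximations of [14] by a sequence of closed expressions that converges for all scales up to the Planck mass. Theorem 5 shows that elementary functions and quadratures are insufficient already at one loop.

The results have several limits.

- They are linear in the Wilson coefficients, and the error bounds concern the solution of given RGEs rather than unknown loop orders.
- In SMEFT the small couplings enter through a series, and the matrices grow quickly with $k+m$. We have not evaluated $N_k$, $N_k'$ or $\Delta_0$.
- In WET the newly resummed terms are suppressed by powers of $\varrho<0.072$, so they will be small for most observables.
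- No implementation has been written, and we make no claim about speed relative to numerical integration.
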